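\documentclass[11pt]{article}

\usepackage[letterpaper,left=1.25in,right=1.25in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newtheorem*{restated}{Theorem~\ref{thm:lower}}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\ta}{\operatorname{tree}\text{-}\alpha}
\newcommand{\tc}{\operatorname{tree}\text{-}\chi}

\title{A Short Proof of the Tight Bound on Treewidth in Terms of
Tree-Independence and Tree-Chromatic Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lin recently proved that a graph with tree-independence number $n\geq1$
and tree-chromatic number $k$ has treewidth less than
$nk(1+\lfloor\log_2 n\rfloor)$, and that for all $n,k\geq2$ this bound is
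tight up to an absolute constant factor. We give a short proof of both
statements. The extremal graphs come from a version of Burling's recursion
that uses just two copies at each step and works for all $k$ at once.
The only result we quote without proof is the Helly property of subtrees
of a tree.

\noindent\textbf{Key Words:} Treewidth, tree-independence number,
tree-chromatic number, Burling graphs
\end{abstract}

\footnotetext[1]{2020 Mathematics Subject Classification: 05C15, 05C69, 05C75.}

\section{Introduction}

We consider finite simple graphs, and call a graph \emph{nonempty} if it
has a vertex. We write $\alpha(G)$ for the independence number of $G$,
$\chi(G)$ for its chromatic number, and $G[X]$ for its subgraph induced
by $X$. A vertex set $X$ is called connected, or $k$-colorable, when
$G[X]$ is.

A \emph{tree-decomposition} of $G$ assigns a \emph{bag}
$X_t\subseteq V(G)$ to each node $t$ of a tree $T$, in such a way that
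\begin{enumerate}
  \item the two ends of each edge of $G$ lie together in some bag;
  \item the nodes whose bags contain any given vertex of $G$ form a
  nonempty subtree.
\end{enumerate}
Three ways of measuring the bags give three parameters:
\begin{gather*}
  \tw(G)+1=\min\max_t|X_t|,\\
  \ta(G)=\min\max_t\alpha(G[X_t]),\qquad
  \tc(G)=\min\max_t\chi(G[X_t]),
\end{gather*}
where each minimum ranges over the tree-decompositions of $G$.
The \emph{treewidth} $\tw(G)$ goes back to Halin~\cite{halin} and to
Robertson and Seymour~\cite{robertson-seymour}. The
\emph{tree-independence number} $\ta(G)$ is due to Yolov~\cite{yolov}
and, independently, to Dallard, Milani\v{c}, and
\v{S}torgel~\cite{dms}. The \emph{tree-chromatic number} $\tc(G)$ is due
to Seymour~\cite{seymour}. None of the three increases on passing to an
induced subgraph (restrict the bags). For a disjoint union, each equals
its largest value on the parts (join the trees by edges).

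Every bag $X$ has at most $\alpha(G[X])\chi(G[X])$ vertices, but $\ta(G)$
and $\tc(G)$ may be attained by different decompositions. This leads to
the following question.

\begin{question}[Dallard, Milani\v{c}, and \v{S}torgel~{\cite[Question~8.4]{dms}}]
Is $\tw(G)+1$ always at most $\ta(G)\tc(G)$?
\end{question}

The answer is no, as Koutsoutis, Krause, Liu, Redzic, and
Ueckerdt~\cite{kklru} showed. They also observed that
$\tw(G)+1\leq\ta(G)^2\tc(G)$. Lin~\cite{lin} then replaced one factor
$\ta(G)$ by a logarithm.

\begin{theorem}[Lin~{\cite[Theorem~1.3]{lin}}]\label{thm:upper}
If $G$ is a nonempty graph, then
\[
  \tw(G)+1\leq\ta(G)\tc(G)\bigl(1+\lfloor\log_2\ta(G)\rfloor\bigr).
\]
\end{theorem}

The counterexamples in~\cite{kklru} are built from Burling
graphs~\cite{burling}, using vertex weights found by
Walczak~\cite{walczak}. They have $\tc(G)=2$ and treewidth of order
$\ta(G)\log\log\ta(G)$. With a different construction, Lin proved that
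Theorem~\ref{thm:upper} has the right order of magnitude in both
parameters.

\begin{theorem}[Lin~{\cite[Theorem~1.5]{lin}}]\label{thm:lower}
For any two integers $n,k\geq2$ there is a graph $G$ with $\ta(G)=n$,
$\tc(G)=k$, and $\tw(G)+1\geq c\,nk\log_2 n$, where $c>0$ is an absolute
constant.
\end{theorem}

We reprove both theorems. For Theorem~\ref{thm:upper} we keep Lin's idea
of halving the independence number, and carry it out with the Helly
property in place of a separation lemma from~\cite{seymour}.

The main simplification is in Theorem~\ref{thm:lower}. Lin defines a graph
on the integer intervals whose lengths are powers of three, shows that its
independent sets encode forests, and $2$-colors its bags by comparing
midpoints. To reach general $k$, Lin then computes all three parameters
of lexicographic products and joins with cliques. We replace these steps
by a single doubling recursion, in which the independence bound is one
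inequality between zeros and ones and the bags are colored greedily.
We obtain $c=1/12$, slightly better than the value $1/(9\log_2 3)$
in~\cite{lin}.

\section{Proof of the upper bound}

Two vertex sets \emph{touch} if they intersect or some edge joins them.
The next lemma is the easy half of the duality theorem of Seymour and
Thomas~\cite{seymour-thomas}. It will serve for both bounds.

\begin{lemma}\label{lem:helly}
Let $\mathcal B$ be a family of nonempty connected vertex sets of a graph
$G$, any two of which touch. Then every tree-decomposition of $G$ has a
bag that meets all members of $\mathcal B$.
\end{lemma}

\begin{proof}
For $B\in\mathcal B$, the nodes whose bags meet $B$ form a subtree,
because $B$ is connected. Any two of these subtrees intersect, because
the corresponding sets touch. By the Helly property, pairwise
intersecting subtrees of a tree have a common node.
\end{proof}

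\begin{lemma}\label{lem:coloring}
Let $j,k\geq0$ be integers. If $\alpha(H)<2^j$ and $\tc(H)\leq k$, then
$\chi(H)\leq jk$.
\end{lemma}

\begin{proof}
We use induction on $j$. If $j=0$, then $H$ has no vertices, so let
$j\geq1$. Any two connected sets $B$ with $\alpha(H[B])\geq2^{j-1}$ touch,
since otherwise $\alpha(H)\geq2^j$. By Lemma~\ref{lem:helly}, some
$k$-colorable bag $X$ meets all such sets. Each component of $H-X$
therefore has independence number less than $2^{j-1}$, and is
$(j-1)k$-colorable by induction. Hence $\chi(H)\leq(j-1)k+k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $j:=1+\lfloor\log_2\ta(G)\rfloor$, and let $X$ be any bag of a
tree-decomposition attaining $\ta(G)$. Then
$\alpha(G[X])\leq\ta(G)<2^j$ and $\tc(G[X])\leq\tc(G)$, so
Lemma~\ref{lem:coloring} gives
$|X|\leq\alpha(G[X])\chi(G[X])\leq\ta(G)\cdot j\cdot\tc(G)$.
\end{proof}

\section{A matching lower bound by doubling}

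As in~\cite{kklru} and~\cite{lin}, the task is to find a graph with many
vertices, small independence number, and small tree-chromatic number.
The \emph{$1$-completion} of Koutsoutis et al.\ then turns its order into
treewidth. This is the graph $C(H)$ that arises from $H$ when each two
nonadjacent vertices $u,v$ are given a new common neighbor $w_{uv}$ of
degree two. We include their argument for the properties we need.

\begin{lemma}[Koutsoutis et al.~{\cite[Lemmas~5 and~6]{kklru}}]
\label{lem:completion}
If $H$ is a nonempty graph, then $\tw(C(H))+1\geq|V(H)|$,
\[
  \ta(C(H))\leq\max\{\alpha(H),2\},\qquad\text{and}\qquad
  \tc(C(H))\leq\max\{\tc(H),2\}.
\]
\end{lemma}

\begin{proof}
Grouping each $w_{uv}$ with one of $u,v$ splits $C(H)$ into $|V(H)|$
disjoint connected sets that pairwise touch. Lemma~\ref{lem:helly} gives
the first inequality.

A tree-decomposition of $H$ extends to one of $C(H)$ as follows. If some
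bag contains both $u$ and $v$, attach to its node a leaf with bag
$\{u,v,w_{uv}\}$; this bag induces a three-vertex path. Otherwise add
$w_{uv}$ to all the original bags; it has at most one neighbor in each of
them. Starting from the decomposition with a single bag, we get the
second inequality. Starting from one that attains $\tc(H)$, we get the
third.
\end{proof}

Our construction modifies that of Burling~\cite{burling}, in its
formulation with \emph{probes} by Pawlik et al.~\cite{pawlik}. Burling's
step takes a fresh copy of the graph for every probe, so that $p$ probes
become $2p^2$. We let all the probes share one copy, so that $p$ probes
become only $2p$. Walczak's invariant for independent
sets~\cite{walczak} survives this change (Claim~\ref{clm:independent}),
and this is why $\log\log n$ improves to $\log n$. The use of cliques of
order $\lfloor k/2\rfloor$, and of a component $K_{n,n}$ to fix the
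tree-independence number, is taken from Lin~\cite{lin}.

We now prove Theorem~\ref{thm:lower}, with the constant made explicit.

\begin{restated}
For any two integers $n,k\geq2$ there is a graph $G$ with $\ta(G)=n$,
$\tc(G)=k$, and $\tw(G)+1\geq\frac1{12}nk\log_2 n$.
\end{restated}

\begin{proof}
Put $q:=\lfloor k/2\rfloor$. For each $d\geq0$ we define a graph $H_d$
together with a list of $2^d$ subsets of $V(H_d)$, its \emph{probes}.
Let $H_0:=K_q$, with its whole vertex set as the only probe. To obtain
$H_{d+1}$, take two disjoint copies $H$ and $H'$ of $H_d$, with probes
$P_1,\dots,P_{2^d}$ and $P'_1,\dots,P'_{2^d}$. For each $i$, add a clique
$Q_i$ of $q$ new vertices, and add all edges between $Q_i$ and $P'_i$.
The probes of $H_{d+1}$ are
\[
  P_i\cup P'_i\qquad\text{and}\qquad P_i\cup Q_i
  \qquad(1\leq i\leq2^d).
\]
We write $Q$ for the union of the cliques $Q_i$. Since
$|V(H_{d+1})|=2|V(H_d)|+q2^d$, we have
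\begin{equation}\label{eq:order}
  |V(H_d)|=q(d+2)2^{d-1}.
\end{equation}

\begin{claim}\label{clm:independent}
Every independent set $I$ of $H_d$ meets at least $|I|$ probes.
In particular, $\alpha(H_d)\leq2^d$.
\end{claim}

\begin{proof}
This is clear for $d=0$. Assume it for $H_d$, and let $I$ be independent
in $H_{d+1}$. Put $h(S):=1$ if $I$ meets $S$, and $h(S):=0$ otherwise.
For each $i$,
\[
  h(P_i\cup P'_i)+h(P_i\cup Q_i)\geq h(P_i)+h(P'_i)+h(Q_i).
\]
Indeed, if $I$ misses $P_i$, the two sides are equal. If $I$ meets $P_i$,
the left side is $2$, and the right side is at most $2$ because $I$ cannot
meet both $P'_i$ and $Q_i$. Now sum over $i$. The left side becomes the
number of probes of $H_{d+1}$ met by $I$. By induction, and since each
$Q_i$ is a clique, the right side becomes at least
$|I\cap V(H)|+|I\cap V(H')|+|I\cap Q|=|I|$.
\end{proof}

\begin{claim}\label{clm:bags}
$H_d$ has a tree-decomposition in which every bag is $k$-colorable and
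contains at most $q$ vertices of each probe. In particular,
$\tc(H_d)\leq k$.
\end{claim}

\begin{proof}
For $d=0$, use a single bag. Given such decompositions of $H$ and $H'$,
add $Q$ to every bag of the second, and join the two trees by an edge.
This is a tree-decomposition of $H_{d+1}$. Its bags are the bags $X$ of
$H$ and the sets $X'\cup Q$ with $X'$ a bag of $H'$. A probe of $H_{d+1}$
meets such a bag in a set of the form $P_i\cap X$, $P'_i\cap X'$, or
$Q_i$, and so in at most $q$ vertices.

The bags $X$ and $X'$ are $k$-colorable. A $k$-coloring of $X'$ uses at
most $q$ colors on $P'_i\cap X'$, which leaves at least $k-q\geq q$
colors for $Q_i$. There are no edges between different cliques $Q_i$,
so the coloring extends to $X'\cup Q$.
\end{proof}

Choose $d$ with $2^d\leq n<2^{d+1}$, and let $G$ be the disjoint union of
$C(H_d)$, $K_{n,n}$, and $K_k$. By Lemma~\ref{lem:completion} and the two
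claims, $C(H_d)$ has tree-independence number at most $n$ and
tree-chromatic number at most $k$. The same is trivially true of
$K_{n,n}$ and $K_k$, and hence of $G$.

Both values are attained, by Lemma~\ref{lem:helly}. The edges of
$K_{n,n}$ pairwise touch, so every tree-decomposition of $G$ has a bag
that meets them all, and this bag contains a whole side of $K_{n,n}$.
The vertices of $K_k$ pairwise touch, so some bag contains $K_k$. Thus
$\ta(G)=n$ and $\tc(G)=k$. Finally, Lemma~\ref{lem:completion}
and~\eqref{eq:order} give
\[
  \tw(G)+1\geq q(d+2)2^{d-1}
  \geq\frac k3\cdot\log_2 n\cdot\frac n4
  =\frac{nk\log_2 n}{12}.\qedhere
\]
\end{proof}

\medskip
\noindent\textbf{Statement of AI Use.}
This note was prepared by an AI model, drawing on the earlier work
credited above.

\end{document}
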